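\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\As}{A_{\rm s}}
\newcommand{\Bs}{B_{\rm s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A short construction of the parametrix for a hyperbolic
initial value problem with dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Stolk showed that the solution operator of a first order hyperbolic
equation with a degenerate dissipative term of positive order is the
undamped solution operator multiplied, on either side, by a
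pseudodifferential operator of type $(\rho,1-\rho)$. We give a short proof.
The inductive estimate is a single pointwise bound, and an interpolation
lemma supplies the bounds for all derivatives. Neither Egorov's theorem nor
an energy estimate for the damped equation is needed. One clause of the
original statement, on the vanishing of the lower order terms, is false in
general. We give counterexamples and prove a corrected form.
\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq:ivp}
  Pu=0 \ \text{ on } ]z_0,Z[\,\times\R^n,\quad u(z_0)=u_0,\qquad
  P=\partial_z-\ii A(z,x,D_x)+B(z,x,D_x).
\end{equation}
Fix $\gamma>0$ and an integer $L\ge2$ with $2\gamma<L$, and put
\[
  \La=\br{\xi}=(1+|\xi|^2)^{1/2},\qquad \delta=\gamma/L,\qquad
  \rho=1-\delta,\qquad \eps=\rho-\delta>0 .
\]
The class $S^\mu_{\rho,\delta}$ is defined by the estimates
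$|\partial_x^\alpha\partial_\xi^\beta f|\le
C_{\alpha\beta}\La^{\mu+\delta|\alpha|-\rho|\beta|}$ on $\R^n\times\R^n$,
and $S^\mu=S^\mu_{1,0}$. We make the assumptions of Stolk \cite{St}. The
symbols in them are smooth families in $z\in[z_0,Z]$.\\[.5ex]
(i) $A=a+\As$, where $\As\in S^0$, and $a\in S^1$ is real and homogeneous
of degree $1$ for $|\xi|\ge1$.\\[.5ex]
(ii) $B=b+\Bs$, where $\Bs\in S^{\gamma-1}$, and $b\in S^\gamma$ is
non-negative and homogeneous of degree $\gamma$ for $|\xi|\ge1$.\\[.5ex]
(iii) With $k=|\alpha|+|\beta|$,
\begin{align*}
  |\partial_{z,x}^\alpha\partial_\xi^\beta b|
    &\le C\La^{-|\beta|+k\delta}(1+b)^{1-k/L}, && k<L,\\
  |\partial_{z,x}^\alpha\partial_\xi^\beta \Bs|
    &\le C\La^{-|\beta|-1+(k+2)\delta}(1+b)^{1-(k+2)/L}, && k+2<L .
\end{align*}
We shall use (iii) only through the two inequalities
\begin{equation}\label{eq:hyp}
  |\partial_zb|+|\partial_xb|+\La|\partial_\xi b|\le C\La^\delta(1+b),
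  \qquad |\Bs|\le C\La^{-\eps}(1+b).
\end{equation}
(For $L=2$ the second one follows from (ii), since then $\gamma-1=-\eps$.)
The motivation for (\ref{eq:ivp}) comes from one-way wave propagation
\cite{St2}.

Let $E_0(t,s)$ be the solution operator of $\partial_z-\ii A$ from $z=s$ to
$z=t$. The bicharacteristics are the integral curves of
\[
  H=\partial_z-\partial_\xi a\cdot\partial_x+\partial_xa\cdot\partial_\xi ,
\]
and $\Phi_{t,s}$ is the resulting flow of $X=(x,\xi)$ from $z=s$ to $z=t$.
The accumulated damping, as a function of the final or of the initial
point, is
\[
  I(z,X)=\int_{z_0}^z b(r,\Phi_{r,z}X)\,\dd r,\qquad
  \widetilde I(z,X)=\int_{z_0}^z b(r,\Phi_{r,z_0}X)\,\dd r .
\]
The way in which $a$ has been made smooth near $\xi=0$ affects these
functions only for bounded $\xi$. The following is the main theorem of
\cite{St}.

\begin{theorem}\label{th:main}
Assume (i)--(iii) and $2\gamma<L$. For all $\sigma\in\R$ and
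$u_0\in H^\sigma$, problem (\ref{eq:ivp}) has a unique solution
$u(z)=E(z,z_0)u_0$ in $C([z_0,Z];H^\sigma)$. Moreover:

(a) There are symbols $W,\widetilde W$, with $\partial_z^kW$ and
$\partial_z^k\widetilde W$ bounded in $S^{k\gamma}_{\rho,\delta}$ on
$[z_0,Z]$ for every $k\ge0$, such that
\[
  W(z,x,D_x)E_0(z,z_0)=E(z,z_0)=E_0(z,z_0)\widetilde W(z,x,D_x).
\]

(b) There are smooth families $K^{(j)}$ in $S^{j(2\gamma-1)}$, with
$K^{(0)}=1$ and with $\partial_z^k(K^{(j)}\e^{-I})$ bounded in
$S^{k\gamma-j\eps}_{\rho,\delta}$, such that
$W\sim\sum_jK^{(j)}\e^{-I}$. That is,
\begin{equation}\label{eq:expansion}
  \partial_z^k\Big(W-\sum_{j<N}K^{(j)}\e^{-I}\Big)
  \text{ is bounded in } S^{k\gamma-N\eps}_{\rho,\delta}
  \text{ for all } k,N .
\end{equation}

(c) For $j\ge1$ we have $K^{(j)}(z,X)=0$ if $z=z_0$, or if $b$ and $\Bs$
vanish to infinite order in $(x,\xi)$ along the segment over which
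$I(z,X)$ is the integral. In particular, if $b$ and $\Bs$ vanish to
infinite order on $\{b=0\}$, then $K^{(j)}=0$ wherever $I=0$.

Parts (b) and (c) also hold for $\widetilde W$, with $\widetilde I$ in
place of $I$.
\end{theorem}

We refer throughout to the December 2003 version of \cite{St}, from which
this statement differs in two places. The type $(\rho,\delta)$ of
$K^{(j)}\e^{-I}$ is omitted in the statement there, but it is the type
obtained in the proof. More importantly, it is asserted there that
$K^{(j)}=0$ wherever $I=0$, with no further condition. This is false under
(i)--(iii), for any choice of the $K^{(j)}$. Section~\ref{sec:examples}
shows that neither the condition on $b$ nor the one on $\Bs$ can be dropped
from (c). Both hold in the situation that motivates \cite{St}, where $B$
vanishes on the closure of an open set and $b>0$ elsewhere. All other
assertions are proved here under the original assumptions.

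The second theorem of \cite{St} follows with little extra work. Let $C_0$
be the canonical relation of the Fourier integral operator
$u_0\mapsto E_0(\cdot,z_0)u_0$.

\begin{theorem}\label{th:fio}
Locally in $z\in\,]z_0,Z[$, the functions $W$ and $\widetilde W$ are
symbols of order $0$ and type $(\rho,\delta)$ with base variables $(z,x)$.
The operator $u_0\mapsto E(\cdot,z_0)u_0$ belongs to
$I_\rho^{-1/4}(]z_0,Z[\,\times\R^n,\R^n;C_0)$.
\end{theorem}

The proof in \cite{St} constructs a square root of $1+B$ to obtain energy
estimates. It then treats $A=0$ by an induction that estimates every
derivative of every $K^{(j)}$. For general $A$ it carries (iii), and
afterwards the expansion, through the full series in Egorov's theorem.
Theorem~\ref{th:fio} takes a second induction. The case $A=0$ is close to
the earlier work of Tsutsumi (Iwasaki) on degenerate parabolic equations
\cite{Ts,Iw}; see also \cite[Chapter~7]{Ku}, and \cite{NK} for a
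construction by path integrals. From that theory we take the use of $1+b$
and of powers of its integral as weights, and Levi's method for removing
the error. The form $K^{(j)}\e^{-I}$ of the terms is common to \cite{Ts}
and \cite{St}. For damping of order zero the factorization (a) is standard,
see for instance \cite{No}.

Two observations shorten the argument. First, the $K^{(j)}$ are symbols of
type $(1,0)$, though possibly of high order. On the small boxes associated
with type $(\rho,\delta)$ they are therefore almost polynomials, and their
size controls all their derivatives. This is interpolation of
Landau--Kolmogorov type; compare \cite[Proposition~18.1.4]{Ho}. It reduces
the weighted estimates to one pointwise inequality, which serves for both
theorems. Second, $W$ as a function of the final time and $\widetilde W$ as
a function of the initial time satisfy equations of the same form. These
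are damped versions of the commutator equation behind Egorov's theorem
\cite{Ta}, and we solve them together. One solution gives existence and $W$,
the other uniqueness and $\widetilde W$. No square root, energy estimate
for $P$, or reduction to $A=0$ is then needed.

The paper is arranged as follows. Section~\ref{sec:symbols} contains the
interpolation lemma, and section~\ref{sec:parametrix} the construction of
the symbols. Theorem~\ref{th:main} is proved in section~\ref{sec:wp} and
Theorem~\ref{th:fio} in section~\ref{sec:fio}. The counterexamples come
last. Constants $C$ may depend on the indices, but never on the variables.

\section{Symbol estimates from pointwise bounds}\label{sec:symbols}

We work with functions of $(t,s,x,\xi)$, where $(t,s)\in Q=[z_0,Z]^2$. In
$A$, $B$ and $H$ we set $z=t$. From now on $f\in S^M$ means that $f$ and all
its $(t,s)$-derivatives are bounded in $S^M$. For $\tau\ge\delta$ and a
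positive function $m$, we write $f\in\Sigma_\tau(m)$ if
\begin{equation}\label{eq:Sigma}
  |\partial_{t,s}^\kappa\partial_x^\alpha\partial_\xi^\beta f|
  \le C\,m\,\La^{\tau|\kappa|+\delta|\alpha|-\rho|\beta|}
\end{equation}
for all $\kappa,\alpha,\beta$. We call a smooth $m$ a \emph{weight} if
$m\ge\La^{-N}$ for some $N$, and the first order derivatives of $f=m$
satisfy (\ref{eq:Sigma}). Products of weights are weights. Every
$\La^\mu$ is a weight, and so is $1+b$, by (\ref{eq:hyp}).

\begin{lemma}\label{lem:interp}
If $m$ is a weight, $f\in S^M$ for some $M$, and $|f|\le Cm$, then
$f\in\Sigma_\tau(m)$. The same holds with $Q$ replaced by a non-degenerate
closed rectangle in $Q$.
\end{lemma}

\begin{proof}
Fix $p=(t,s,x,\xi)$ and let $\lambda=\br\xi$. For
$y=(y_1,y_2,y',y'')\in[0,1]^{2+2n}$ put
\[
  p(y)=(t\pm c\lambda^{-\tau}y_1,\ s\pm c\lambda^{-\tau}y_2,\
        x+c\lambda^{-\delta}y',\ \xi+c\lambda^{\rho}y'').
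\]
Choose the two signs, and a small $c>0$ independent of $p$, so that $p(y)$
stays in the domain and $\lambda/2\le\La\le2\lambda$ at $p(y)$. The gradient
of $\log m(p(y))$ is bounded, so $g(y)=f(p(y))$ is $O(m(p))$ on the cube.
Since $f\in S^M$, $\tau\ge\delta$ and $\rho-1=-\delta$, the derivatives of
$g$ of order $k$ are $O(\lambda^{M-k\delta})$. For all large $k$ this is
$O(m(p))$ too. By Taylor's formula, the Taylor polynomial of $g$ at $0$ of
degree $k-1$ is then $O(m(p))$ on the cube. So are its coefficients, because
all norms on the polynomials of degree less than $k$ are equivalent. This
is (\ref{eq:Sigma}) at $p$ for the derivatives of order less than $k$.
\end{proof}

Until section~\ref{sec:fio} we take $\tau=\gamma$ and omit the subscript.
We abbreviate $\Sigma^\mu=\Sigma(\La^\mu)$ and
\[
  |\nabla^lf|=\sum_{|\alpha|+|\beta|=l}
     \La^{|\beta|}|\partial_x^\alpha\partial_\xi^\beta f| ,
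\]
so that $|\nabla^lf|\le Cm\La^{l\delta}$ for $f\in\Sigma(m)$.

The solution of $Hv=f$ that vanishes at $t=s$ is
\[
  \cI f(t,s,X)=\int_s^tf(r,s,\Phi_{r,t}X)\,\dd r .
\]
Write $\Phi_{r,t}=(\Gamma_x,\Gamma_\xi)$. By Gronwall's inequality and
homogeneity we have the usual bounds
$C^{-1}\La\le\br{\Gamma_\xi}\le C\La$, $\Gamma_x-x\in S^0$ and
$\Gamma_\xi\in S^1$. The chain rule then shows that $\cI$ preserves $S^M$,
and that $|\nabla\cI f|\le C\big|\cI|\nabla f|\big|$. Let
$J=\cI b\in S^\gamma$. Then $\pm J\ge0$ over the triangle
$Q_\pm=\{(t,s)\in Q:\pm(t-s)\ge0\}$, and
\begin{equation}\label{eq:IJ}
  I(z)=J(z,z_0),\qquad \widetilde I(z)=-J(z_0,z).
\end{equation}

\begin{lemma}\label{lem:J}
For $\mu\in\R$ and $N\ge0$,
\begin{equation}\label{eq:int}
  |f|\le C\La^\mu(1+b)\br J^N\quad\Longrightarrow\quad
  |\cI f|\le C'\La^\mu\br J^{N+1}.
\end{equation}
The function $\br J$ is a weight, and
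\[
  J\in\Sigma(\br J),\qquad b\in\Sigma(1+b),\qquad
  \Bs\in\Sigma(\La^{-\eps}(1+b)).
\]
\end{lemma}

\begin{proof}
Since $b\ge0$, we have $|J(r,s,\Phi_{r,t}X)|\le|J(t,s,X)|$ for $r$ between
$s$ and $t$. Also $|\cI(1+b)|=|t-s|+|J|\le C\br J$. This gives
(\ref{eq:int}). By (\ref{eq:hyp}) and (\ref{eq:int}),
$|\nabla J|\le C\La^\delta\br J$, and $|\partial_{t,s}J|\le C\La^\gamma$
because $J\in S^\gamma$. Hence $\br J$ is a weight. The last three
statements follow from Lemma~\ref{lem:interp} and (\ref{eq:hyp}).
\end{proof}

By the product and chain rules, $K\in\Sigma(m)$ now implies
\begin{equation}\label{eq:exp}
  |\partial_{t,s}^\kappa\partial_x^\alpha\partial_\xi^\beta(K\e^{\mp J})|
  \le Cm\La^{\tau|\kappa|+\delta|\alpha|-\rho|\beta|}
     \br J^{|\kappa|+|\alpha|+|\beta|}\e^{\mp J}.
\end{equation}
Over $Q_\pm$ the factor $\e^{\mp J}=\e^{-|J|}$ absorbs every power of
$\br J$.

\section{The two parametrices}\label{sec:parametrix}

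Let $f\#g$ be the symbol of $\Op(f)\Op(g)$, and put
\[
  f\#_lg=\sum_{|\alpha|=l}\frac1{\alpha!}\,\partial_\xi^\alpha f\,D_x^\alpha g,
  \qquad [f,g]_l=f\#_lg-g\#_lf .
\]
We use the following facts from the calculus for $\delta<\rho$
\cite[Chapters~2 and~3]{Ku}. Symbols in $S^\mu_{\rho,\delta}$ define
operators $H^\sigma\to H^{\sigma-\mu}$, with norm bounded by a seminorm.
For $N\ge0$ the bilinear map
\begin{equation}\label{eq:comp}
  S^\mu_{\rho,\delta}\times S^{\mu'}_{\rho,\delta}\ni(f,g)\longmapsto
  f\#g-\sum_{l<N}f\#_lg\in S^{\mu+\mu'-N\eps}_{\rho,\delta}
\end{equation}
is continuous. By Leibniz' rule in $(t,s)$ it also maps
$\Sigma^\mu\times\Sigma^{\mu'}$ to $\Sigma^{\mu+\mu'-N\eps}$.

We shall solve, modulo $S^{-\infty}$, the equations $\cP^\pm w=0$, where
\begin{align*}
  \cP^+w&=\partial_tw-\ii(A\#w-w\#A)+B\#w,\\
  \cP^-w&=\partial_tw-\ii(A\#w-w\#A)-w\#B .
\end{align*}
Note that $\partial_tw-\ii[a,w]_1=Hw$. We group the terms in the expansion
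of $\cP^\pm$ into $P_0^\pm=H\pm b$ and, for $k\ge1$,
\begin{align*}
  P_k^+w&=\phantom{-}b\#_kw+\Bs\#_{k-1}w-\ii[a,w]_{k+1}-\ii[\As,w]_k,\\
  P_k^-w&=-w\#_kb-w\#_{k-1}\Bs-\ii[a,w]_{k+1}-\ii[\As,w]_k .
\end{align*}
By (\ref{eq:comp}),
\begin{equation}\label{eq:rest}
  \cP^\pm-\sum_{k<N}P_k^\pm\ \text{ maps $\Sigma^\mu$ to }
  \Sigma^{\mu+\gamma+1-N\eps},\qquad N\ge0 .
\end{equation}
Since $HJ=b$, we have $P_0^\pm(K\e^{\mp J})=(HK)\e^{\mp J}$. We therefore
define $w_j^\pm=K_j^\pm\e^{\mp J}$ by
\begin{equation}\label{eq:rec}
  K_0^\pm=1,\qquad
  K_j^\pm=-\cI\Big(\sum_{k=1}^j\e^{\pm J}P_k^\pm w_{j-k}^\pm\Big),
  \quad j\ge1,
\end{equation}
so that
\begin{equation}\label{eq:transport}
  \sum_{k=0}^jP_k^\pm w_{j-k}^\pm=0,\qquad j\ge0 .
\end{equation}

\begin{lemma}\label{lem:K}
Over $Q$ we have $K_j^\pm\in S^{j(2\gamma-1)}$ and $|K_j^\pm|\le Cm_j$,
where $m_j=\La^{-j\eps}\br J^{3j}$. Over $Q_\pm$ we have
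$w_j^\pm\in\Sigma^{-j\eps}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:interp}, the first two statements imply
$K_j^\pm\in\Sigma(m_j)$, and the third then follows from (\ref{eq:exp}). We
prove the first two by induction, the case $j=0$ being trivial.

Let $1\le k\le j$ and $w=w_{j-k}^\pm$. The $k$th summand in (\ref{eq:rec})
is a linear combination of terms $T=\e^{\pm J}(f\#_lw)$ or
$T=\e^{\pm J}(w\#_lf)$, with $f\in S^\mu$ and $l$ as in the following table.
The last column uses Lemma~\ref{lem:J}.
\[
\begin{array}{c|c|c|c|c}
  f & \mu & l & \mu+l(\gamma-1) & \text{bound for }\La^{-l\rho}|\nabla^lf|\\
  \hline
  b   & \gamma   & k   & (k+1)\gamma-k & C\La^{-k\eps}(1+b)\\
  \Bs & \gamma-1 & k-1 & k\gamma-k     & C\La^{-k\eps}(1+b)\\
  a   & 1        & k+1 & (k+1)\gamma-k & C\La^{-k\eps-(k-1)\delta}\\
  \As & 0        & k   & k\gamma-k     & C\La^{-k\eps-k\delta}
\end{array}
\]
The term $T$ contains $l$ derivatives in $\xi$, and at most $l$ factors that
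are derivatives of $J\in S^\gamma$. It is thus a symbol of type $(1,0)$ and
order $(j-k)(2\gamma-1)+\mu+l(\gamma-1)$. By the fourth column this is at
most $j(2\gamma-1)$. Hence $K_j^\pm\in S^{j(2\gamma-1)}$.

Next, (\ref{eq:exp}) gives
$\e^{\pm J}|\nabla^lw|\le Cm_{j-k}\La^{l\delta}\br J^l$. By the last column,
and since $l\le k+1\le3k-1$,
\[
  |T|\le C\La^{-l}|\nabla^lf|\;\e^{\pm J}|\nabla^lw|
  \le C\La^{-l\rho}|\nabla^lf|\,m_{j-k}\br J^l
  \le C\La^{-j\eps}(1+b)\br J^{3j-1}.
\]
Now (\ref{eq:int}) gives $|K_j^\pm|\le Cm_j$.
\end{proof}

Over $Q_\pm$ form the usual asymptotic sum
$w^\pm=w_0^\pm+\sum_{j\ge1}(1-\varphi(\xi/\lambda_j))w_j^\pm$, where
$\varphi\in C_0^\infty$ equals $1$ near $0$ and $\lambda_j\to\infty$ fast
enough. It satisfies
\begin{equation}\label{eq:sum}
  w^\pm-\sum_{j<N}w_j^\pm\in\Sigma^{-N\eps}\quad(N\ge0),\qquad
  w^\pm=1\ \text{ at } t=s .
\end{equation}
By (\ref{eq:transport}),
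\[
  \cP^\pm w^\pm=\cP^\pm\Big(w^\pm-\sum_{j<N}w_j^\pm\Big)
   +\sum_{j<N}\Big(\cP^\pm-\sum_{k<N-j}P_k^\pm\Big)w_j^\pm .
\]
By (\ref{eq:rest}) this lies in $\Sigma^{\gamma+1-N\eps}$ for every $N$.
Thus
\begin{equation}\label{eq:error}
  \cP^\pm w^\pm\in S^{-\infty}\quad\text{over }Q_\pm .
\end{equation}

\section{Well-posedness and the factorization}\label{sec:wp}

For the undamped equation we use the following result
\cite[Theorem~23.1.2]{Ho}, applied in both time directions. The operators
$E_0(t,s)$, $(t,s)\in Q$, are uniformly bounded and strongly continuous on
every $H^\sigma$. They satisfy $E_0(t,r)E_0(r,s)=E_0(t,s)$, and on
$H^\infty=\bigcap_\sigma H^\sigma$
\begin{equation}\label{eq:E0}
  \partial_tE_0(t,s)=\ii A(t)E_0(t,s),\qquad
  \partial_sE_0(t,s)=-\ii E_0(t,s)A(s).
\end{equation}

Our errors must have symbols in $S^{-\infty}$, which on $\R^n$ is more than
being smoothing on Sobolev spaces. We keep track of this by an elementary
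form of Beals' commutator criterion \cite{Be}. For a family $T(t,s)$ of
operators on $H^\infty$, with $(t,s)$ in $Q_+$ or in $Q$, put
\[
  T^\theta=\e^{-\ii\theta\cdot x}\,T\,\e^{\ii\theta\cdot x},\qquad
  \theta\in\R^n,\ |\theta|\le1 .
\]
Call $T$ \emph{tame} if $T^\theta(t,s)$ is strongly smooth on $H^\infty$ in
$(t,s,\theta)$, and each derivative has some order $\mu$. The latter means
that it is uniformly bounded $H^\sigma\to H^{\sigma-\mu}$ for every $\sigma$.
Call $T$ \emph{negligible} if every real $\mu$ will do. For $w\in\Sigma^\mu$
the family $\Op(w)$ is tame, as $\Op(w)^\theta$ has symbol
$w(t,s,x,\xi+\theta)$. Let
\[
  (T_1*T_2)(t,s)=\int_s^tT_1(t,r)T_2(r,s)\,\dd r .
\]
By Leibniz' rule, $T_1T_2$ and $T_1*T_2$ are tame if both factors are, and
negligible if in addition one factor is negligible.

\begin{lemma}\label{lem:tame}
The family $E_0$ is tame. A family is negligible if and only if it is
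$\Op(q)$ with $q\in S^{-\infty}$. If $R$ is negligible, there is a
negligible $\Psi$ with $R+\Psi+R*\Psi=0$.
\end{lemma}

\begin{proof}
The family $E_0^\theta$ satisfies (\ref{eq:E0}) with $A^\theta$ in place of
$A$. Duhamel's formula, applied to difference quotients, gives
\[
  \partial_\theta E_0^\theta(t,s)=\ii\int_s^t
   E_0^\theta(t,r)\,\partial_\theta A^\theta(r)\,E_0^\theta(r,s)\,\dd r .
\]
All first derivatives of $E_0^\theta$ are thereby expressed through
$E_0^\theta$ and the tame family $A$. Tameness of $E_0$ follows by induction
on the number of derivatives.

If $q\in S^{-\infty}$, then $\Op(q)$ is clearly negligible. Conversely, let
$T$ be negligible, with kernel $h(t,s,x,y)$. At $\theta=0$ the kernel of
$\partial_\theta^\nu T^\theta$ is $(\ii(y-x))^\nu h$. By Sobolev embedding
it is bounded, with all its derivatives in $(t,s,x,y)$. Hence the symbol
$\int h(t,s,x,x-y)\e^{-\ii y\cdot\xi}\,\dd y$ of $T$ is in $S^{-\infty}$.

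Finally, take $\Psi=\sum_{k\ge1}(-R)^{*k}$. With $r_i=s+v_i(t-s)$ we have
\[
  R^{*(k+1)}(t,s)=(t-s)^k\int_{0<v_1<\dots<v_k<1}
     R(t,r_k)\cdots R(r_1,s)\,\dd v .
\]
By Leibniz' rule, its derivatives of order at most $N$ in $(t,s,\theta)$
have norm at most $C_N^{k+1}/k!$ from $H^{-N}$ to $H^N$. So the series
converges to a negligible family, which solves the equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $s\le t$ define the tame families
\[
  F(t,s)=\Op(w^+(t,s))\,E_0(t,s),\qquad G(t,s)=E_0(t,s)\,\Op(w^-(s,t)).
\]
Both equal the identity at $t=s$. Both are uniformly bounded on each
$H^\sigma$, and hence, by density of $H^\infty$, strongly continuous there.
By (\ref{eq:E0}),
\begin{align*}
  R_+&:=\partial_tF-(\ii A(t)-B(t))F=\Op\big((\cP^+w^+)(t,s)\big)\,E_0(t,s),\\
  R_-&:=\partial_sG+G\,(\ii A(s)-B(s))=E_0(t,s)\,\Op\big((\cP^-w^-)(s,t)\big).
\end{align*}
These families are negligible, by (\ref{eq:error}) and Lemma~\ref{lem:tame}.

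Let $\Psi$ be given by Lemma~\ref{lem:tame} for $R=R_+$, and put
$E=F+F*\Psi$. Then $E$ is tame, $E(s,s)$ is the identity, and
$PE=R_++\Psi+R_+*\Psi=0$. So $E(\cdot,z_0)u_0$ solves (\ref{eq:ivp}) in
$C([z_0,Z];H^\sigma)$.

Conversely, let $u\in C([s,Z];H^\sigma)$ satisfy $Pu=0$. Then $u$ is $C^1$
with values in $H^{\sigma-\max(1,\gamma)}$, and
$\partial_r(G(t,r)u(r))=R_-(t,r)u(r)$. Hence
\[
  u(t)=G(t,s)u(s)+\int_s^tR_-(t,r)u(r)\,\dd r .
\]
Uniqueness follows by Gronwall's inequality. The same formula shows that
$E=G+R_-*E$.

Thus $E-F$ and $E-G$ are negligible. They remain so after multiplication by
$E_0(s,t)=E_0(t,s)^{-1}$. By Lemma~\ref{lem:tame},
\[
  E(t,s)E_0(s,t)=\Op(w^+(t,s)+q^+),\qquad
  E_0(s,t)E(t,s)=\Op(w^-(s,t)+q^-),
\]
with $q^\pm\in S^{-\infty}$. Let $W$ and $\widetilde W$ be these two symbols
at $(t,s)=(z,z_0)$. Take $K^{(j)}(z)=K_j^+(z,z_0)$ for $W$, and
$K^{(j)}(z)=K_j^-(z_0,z)$ for $\widetilde W$. Then (a) and (b) follow from
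(\ref{eq:IJ}), Lemma~\ref{lem:K} and (\ref{eq:sum}).

In (c) the case $z=z_0$ is clear from (\ref{eq:rec}). For the other case fix
$(t,s,X)$. Call a function flat if it vanishes to infinite order in
$(x,\xi)$ at the points $(r,s,\Phi_{r,t}X)$, for $r$ between $s$ and $t$.
The operators $\cI$ and $P_k^\pm$, $k\ge1$, preserve flatness. Suppose $b$
and $\Bs$ are flat. Then $J$ and $w_0^\pm-1$ are flat. Since
$P_1^\pm1=\pm\Bs$ and $P_k^\pm1=0$ for $k\ge2$, each $P_k^\pm w_0^\pm$ with
$k\ge1$ is flat. By (\ref{eq:rec}) and induction, so is each $K_j^\pm$ with
$j\ge1$. Finally, if $z>z_0$ and $I(z,X)=0$, then $b=0$ on the whole
segment, and likewise for $\widetilde I$. This gives the last assertion
of (c).
\end{proof}

\section{The Fourier integral operator property}\label{sec:fio}

Away from $t=s$, Lemma~\ref{lem:interp} can be applied with $\tau=\delta$ to
the pointwise bounds that we already have. The cutoff argument at the end of
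the following proof is that of \cite{St}.

\begin{proof}[Proof of Theorem~\ref{th:fio}]
Let $Q'\subset Q_\pm$ be a closed rectangle on which $t\ne s$. Consider
$g(r)=b(r,\Phi_{r,t}X)$ for $r$ between $s$ and $t$. Its mean value is
$J/(t-s)$. Since $|Hb|\le C\La^\delta(1+b)$, its total variation is at most
$C\La^\delta\br J$, by (\ref{eq:int}). Hence $g\le C\La^\delta\br J$ over
$Q'$. As $\partial_sJ=-g(s)$ and $\partial_tJ=g(t)+O(|\nabla J|)$, the
function $\br J$ is a weight over $Q'$ for $\tau=\delta$.

Lemmas~\ref{lem:interp} and~\ref{lem:K} now give
$J\in\Sigma_\delta(\br J)$ and $K_j^\pm\in\Sigma_\delta(m_j)$ over $Q'$. So
(\ref{eq:exp}) holds with $\tau=\delta$, and $w_j^\pm\in\Sigma_\delta(1)$.
Using (\ref{eq:sum}) with $N\eps\ge\gamma|\kappa|$ for each $\kappa$, we get
$w^\pm\in\Sigma_\delta(1)$ over $Q'$. This proves the statement about $W$
and $\widetilde W$.

We use two standard facts \cite[sections~2.4 and~5.1]{Du}. The operator
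$E_0=E_0(\cdot,z_0)$ is in $I_1^{-1/4}(C_0)$, and on $C_0$ the covariable of
$z$ is $\zeta=a(z,x,\xi)$ for $|\xi|\ge1$. Also, for $\rho>1/2$,
pseudodifferential operators of order $0$ and type $(\rho,1-\rho)$ preserve
$I_\rho^{-1/4}(C_0)$.

Let $\psi,\psi_1\in C_0^\infty(]z_0,Z[)$ with $\psi\psi_1=\psi$. Let
$\chi(\zeta,\xi)=\chi_0(\zeta/\La)$, where $\chi_0\in C_0^\infty(\R)$ and
$\chi_0(y)=1$ for $|y|\le1+\sup|a|/\La$. Then
\[
  \psi E=\psi W\chi(D_z,D_x)\,\psi_1E_0
        +\psi W(1-\chi(D_z,D_x))\,\psi_1E_0 .
\]
The operator $\psi W\chi(D_z,D_x)$ has the symbol $\psi W\chi$. This is in
$S^0_{\rho,\delta}(\R^{n+1}\times\R^{n+1})$, since $|\zeta|\le C\La$ on its
support. So the first term is in $I_\rho^{-1/4}(C_0)$. For
$u_0\in\mathcal E'(\R^n)$, the distribution
$v=(1-\chi(D_z,D_x))\psi_1E_0u_0$ has empty wave front set, and each
$\partial_z^kv$ is continuous in $z$ with values in some Sobolev space.
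Since $W$ and its $z$-derivatives are pseudolocal in $x$, the function
$\psi Wv$ is smooth. The second term therefore has a smooth kernel.
\end{proof}

\section{Symbols for which the lower order terms do not vanish}
\label{sec:examples}

Suppose that all $K^{(j)}$, $j\ge1$, vanish where $I=0$. On a ray in $\xi$
along which $I=0$ for all $z$, (\ref{eq:expansion}) then forces $W-1$ and
its $z$-derivatives to decrease rapidly. This fails in the following two
examples, in which $A=0$, $\gamma=1$ and $L=4$.

For the first, let $n=1$. Take a smooth $b=b(\xi)\ge0$ that equals $0$ for
$\xi\le0$, is positive for $\xi>0$, and equals $\xi$ for $\xi\ge1$. Let
$\Bs=\br\xi^{-1}$. Then (i)--(iii) hold, and $b$ vanishes to infinite order
on its zero set. For $\xi<0$ we have $I=0$, but
$W=\exp(-(z-z_0)\br\xi^{-1})$. So a condition on $\Bs$ is needed in (c).

For the second, let $n=2$, $\Bs=0$, and
\[
  b=|\xi|\big(\sin^4x_1+(\xi_1/|\xi|)^4\big),\qquad|\xi|\ge1 ,
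\]
extended smoothly with $b\ge0$. For $k=|\alpha|+|\beta|<4$ and $|\xi|\ge1$,
the product rule gives
$|\partial_x^\alpha\partial_\xi^\beta b|\le
C|\xi|^{1-|\beta|}(b/|\xi|)^{1-k/4}$, so (iii) holds. On the set
$x_1=\xi_1=0$, $|\xi|\ge1$, we have $I=0$ for all $z$. But
$\partial_zW=-b\#W$, and so on this set
\[
  \partial_z^2W|_{z=z_0}=b\#b
  =\tfrac1{4!}\,\partial_{\xi_1}^4b\;\partial_{x_1}^4b+O(|\xi|^{-3})
  =24|\xi|^{-2}+O(|\xi|^{-3}).
\]
So a condition on $b$ is needed as well.

\end{document}
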